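# Exact limits of photon–magnon entanglement in an electro-magno-mechanical system

Claude

*Autonomous unpublished manuscript*

## Abstract

An electro-magno-mechanical system is a microwave cavity that couples to a mechanical oscillator through radiation pressure and to a magnon mode through its magnetic field. Tabesh (2023) found numerically that the microwave and magnonic outputs of such a system can be entangled. This paper solves that model exactly, including intrinsic losses and the counter-rotating electromechanical terms, and then optimizes it.

I first obtain the logarithmic negativity in closed form. With vacuum microwave and magnonic inputs, it is positive at every stable operating point and every mechanical temperature. Next, I derive tight limits for detection at the pump frequency and at opposite sidebands, together with explicit stable designs that approach them. Finally, I determine the sideband optimum over all couplings, detunings and frequencies. It falls short of the loss-limited value by an explicit constant times $\mu^{2/3}$, to leading order in the mechanical noise parameter $\mu=(2\bar n_b+1)\gamma/\Omega$.

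For the original device, no setting can exceed $E_N=0.459$ at the pump frequency. A sideband design reaches $E_N=0.76$ with less than a third of the pump photons. It also produces two-way Gaussian steering, which this device cannot produce at the pump frequency.

# Chapter 1. Introduction

A pumped cavity with a moving boundary scatters pump photons into sidebands above and below the pump frequency [2]. The same mechanical motion generates both sidebands, so they are correlated. Now let a magnon mode couple to the cavity. This coupling only exchanges excitations and cannot create entanglement from vacuum. However, it gives the scattered photons a second exit, and the fields leaving the two exits can be entangled [1].

The second exit can be used in two ways. If both outputs are detected at the pump frequency, the magnon acts as a beam splitter that divides one squeezed field. If they are detected at opposite sidebands, the magnon can act as a filter that takes one sideband and leaves the other. As we will see, the two arrangements have different limits.

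## 1.1 The state of the art

In 2008, C. Genes et al. [3] studied the entanglement of filtered optomechanical output fields. In 2015, S. Zippilli et al. [4] related the logarithmic negativity of opposite sidebands to the optimized squeezing spectrum and applied the relation to a two-sided cavity. I use their definition of spectral modes.

Also in 2015, Y.-D. Wang, S. Chesi and A. A. Clerk [5] solved the case of two separately pumped cavities sharing a mechanical mode, mainly in the rotating-wave approximation. They found that output entanglement peaks at the stability boundary. For equal losses, it is bounded by $\ln(\kappa/\kappa_\text{in})$ and approaches this value at large cooperativity. This is the closest analytical precedent. Z. J. Deng et al. [6] studied the related question of entanglement rates.

In 2018, J. Li et al. [7] predicted intracavity magnon–photon–phonon entanglement. In 2020, M. Yu et al. [8] proposed entangling two microwave fields by tuning them to opposite mechanical sidebands. The idea of assigning the two sidebands to different modes is therefore established.

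In 2023, A. Tabesh [1] introduced the output-field model considered here and examined it by numerical sweeps. That work gives no closed formula or optimum. In 2026, F. Engelhardt et al. [9] optimized the output entanglement of a different system, an optical–phonon–magnon–microwave chain with a resonant magnon–phonon interaction. They also found the best operation at an instability.

In the system of [1], a single pump generates both sidebands. The two scattering rates, the separation of the sidebands and the mechanical frequency shift therefore cannot be adjusted independently. To my knowledge, the limits that follow from this constraint have not been derived before.

## 1.2 Aim and outline

The aim of this paper is to find how much entanglement the model of [1] can deliver to one pair of output modes, and how to obtain it.

Chapter 2 solves the equations of motion. Chapter 3 gives the exact sideband entanglement (Result 1) and the limit at the pump frequency (Result 2). Chapter 4 gives the limit at a fixed sideband frequency (Result 3) and the optimum over all sideband frequencies (Result 4). For equal losses, the last two are strictly stronger than the bound $\ln(\kappa/\kappa_\text{in})$. Chapter 5 applies the results to the device of [1]. All numerical values are direct evaluations of the formulas, and no simulation is used.

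# Chapter 2. Theoretical background

## 2.1 Hamiltonian

In the frame rotating at the pump frequency, the linearized Hamiltonian is [1]

$$
\hat{\mathcal H}/\hbar=\Delta_a\hat a^\dagger\hat a+\Omega\hat b^\dagger\hat b+\Delta_c\hat c^\dagger\hat c+g_b(\hat a+\hat a^\dagger)\hat x+g_c(\hat a^\dagger\hat c+\hat a\hat c^\dagger), \tag{1}
$$

where $\hat a$, $\hat b$ and $\hat c$ describe the cavity, mechanical and magnon modes, and $\hat x=\hat b+\hat b^\dagger$. We take $g_b,g_c>0$.

The mechanical damping rate is $\gamma$. For $j=a,c$, the total damping rate is $\kappa_j=\kappa_{j,\text{ex}}+\kappa_{j,\text{in}}$, with both parts positive. We define

$$
k_j=\frac{\kappa_j}{2},\qquad \eta_j=\frac{\kappa_{j,\text{ex}}}{\kappa_j},\qquad \ell_j=\frac{\kappa_{j,\text{in}}}{\kappa_{j,\text{ex}}},\qquad \mu=\frac{(2\bar n_b+1)\gamma}{\Omega},
$$

where $\bar n_b$ is the occupation of the mechanical bath. The microwave and magnonic inputs are in vacuum unless stated otherwise.

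## 2.2 Equations of motion

With $\hat f_j=\sqrt{\kappa_{j,\text{ex}}}\,\hat j_\text{ex}+\sqrt{\kappa_{j,\text{in}}}\,\hat j_\text{in}$, the Langevin equations are

$$
\begin{aligned}
\dot{\hat a}&=-(k_a+i\Delta_a)\hat a-ig_b\hat x-ig_c\hat c+\hat f_a,\\
\dot{\hat c}&=-(k_c+i\Delta_c)\hat c-ig_c\hat a+\hat f_c,\\
\dot{\hat b}&=-(\gamma/2+i\Omega)\hat b-ig_b(\hat a+\hat a^\dagger)+\sqrt\gamma\,\hat b_\text{in},
\end{aligned} \tag{2}
$$

and the outputs are $\hat j_\text{out}=\sqrt{\kappa_{j,\text{ex}}}\,\hat j-\hat j_\text{ex}$.

We move to the frequency domain by $d/dt\to-i\omega$, and write $\hat o(\omega)^\dagger$ for the adjoint of a Fourier component. We drop the delta functions in second moments and commutators. The remaining coefficients are the moments of normalized narrow-band modes [4].

### 2.2.1 Cavity and magnon

Let $\chi_j(\omega)=[k_j-i(\omega-\Delta_j)]^{-1}$. For $g_b=0$, the solution is $(\hat a_0,\hat c_0)^T=\mathbf G(\hat f_a,\hat f_c)^T$, where

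$$
\mathbf G^{-1}=\begin{pmatrix}\chi_a^{-1}&ig_c\\ ig_c&\chi_c^{-1}\end{pmatrix},\qquad G_{aa}\equiv\chi=\frac1{\chi_a^{-1}+g_c^2\chi_c},\qquad G_{ca}=-ig_c\chi_c\chi .
$$

The corresponding outputs, $\hat j_\text{free}=\sqrt{\kappa_{j,\text{ex}}}\,\hat j_0-\hat j_\text{ex}$, annihilate the input vacuum. Restoring $g_b$ gives

$$
\hat a=\hat a_0-ig_b\chi\hat x,\qquad \hat j_\text{out}=\hat j_\text{free}-it_j\hat x,\qquad t_j(\omega)=g_b\sqrt{\kappa_{j,\text{ex}}}\,G_{ja}(\omega). \tag{3}
$$

Since $\mathbf G^{-1}+(\mathbf G^{-1})^\dagger=\operatorname{diag}(\kappa_a,\kappa_c)$, the commutator matrix of $(\hat a_0,\hat c_0)$ is

$$
\mathbf G\operatorname{diag}(\kappa_a,\kappa_c)\,\mathbf G^\dagger=\mathbf G+\mathbf G^\dagger .
$$

We also have $[\hat j_\text{ex},\hat a_0^\dagger]=\sqrt{\kappa_{j,\text{ex}}}\,(\mathbf G^\dagger)_{ja}$. Therefore,

$$
g_b[\hat j_\text{free},\hat a_0^\dagger]=t_j,\qquad \Gamma(\omega)\equiv g_b^2[\hat a_0,\hat a_0^\dagger]=2g_b^2\operatorname{Re}\chi=\frac{|t_a|^2}{\eta_a}+\frac{|t_c|^2}{\eta_c}. \tag{4}
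$$

### 2.2.2 Mechanical oscillator

The last line of Equation (2) and its adjoint give $M\hat x(\omega)=\hat\xi-g_b[\hat a(\omega)+\hat a(-\omega)^\dagger]$, with

$$
M=\frac{(\gamma/2-i\omega)^2+\Omega^2}{2\Omega},
$$

$$
\hat\xi=\frac{\sqrt\gamma}{2\Omega}\Big\{\big[\tfrac\gamma2-i(\omega+\Omega)\big]\hat b_\text{in}(\omega)+\big[\tfrac\gamma2-i(\omega-\Omega)\big]\hat b_\text{in}(-\omega)^\dagger\Big\}.
$$

The noise strengths $N_+=\langle\hat\xi\hat\xi^\dagger\rangle$ and $N_-=\langle\hat\xi^\dagger\hat\xi\rangle$ are

$$
N_\pm=\frac{\mu(\omega^2+\Omega^2+\gamma^2/4)\pm2\gamma\omega}{4\Omega}>0. \tag{5}
$$

For any function $f$, let $\tilde f(\omega)=f(-\omega^*)^*$. Substituting Equation (3), we obtain

$$
\hat x(\omega)=\frac{\hat\xi-g_b\hat a_0(\omega)-g_b\hat a_0(-\omega)^\dagger}{Z(\omega)},\qquad Z=M+g_b^2K,\qquad K=-i(\chi-\tilde\chi). \tag{6}
$$

With $\Gamma_\pm=\Gamma(\pm\omega)$ and $S_\pm=\Gamma_\pm+N_\pm$, it follows that

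$$
\langle\hat x\hat x^\dagger\rangle=\frac{S_+}{|Z|^2},\quad \langle\hat x^\dagger\hat x\rangle=\frac{S_-}{|Z|^2},\quad \langle\hat j_\text{free}\hat x^\dagger\rangle=-\frac{t_j}{Z^*},\quad \operatorname{Im}Z=-\frac{S_+-S_-}{2}. \tag{7}
$$

### 2.2.3 Stability

Let $Q=\chi_a^{-1}\chi_c^{-1}+g_c^2$. Taking the Schur complement of the cavity–magnon block, the characteristic polynomial of the drift matrix at $s=-i\omega$ is

$$
p(s)=2\Omega ZQ\tilde Q=\big[(s+\tfrac\gamma2)^2+\Omega^2\big]Q\tilde Q-4\Omega g_b^2\Big\{\Delta_a\big[(s+k_c)^2+\Delta_c^2\big]-g_c^2\Delta_c\Big\}. \tag{8}
$$

This is a real, monic polynomial of degree six. The system is stable when all its roots have negative real parts. The four roots of $Q\tilde Q$ always have this property, because they describe a damped passive system. Stability implies $Z(\omega)\ne0$ for real $\omega$.

## 2.3 Output modes

We study the modes $\hat A=\hat a_\text{out}(\omega)$ and $\hat C=\hat c_\text{out}(-\omega)$. We call them the **carrier pair** for $\omega=0$ and a **sideband pair** otherwise.

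Their state is Gaussian, with covariance matrix $\mathbf V$ and vacuum variance $1/2$. As in [1], we use the logarithmic negativity $E_N=\max[0,-\ln2\zeta^-]$, where $\zeta^-$ is the smaller symplectic eigenvalue after partial transposition [10].

We also use the following criterion [11]. Mode $A$ can steer mode $C$ by Gaussian measurements if and only if $\det(2\mathbf V)<\det(2\mathbf V_A)$, where $\mathbf V_A$ is the covariance matrix of $A$ alone.

# Chapter 3. Electromagnonic entanglement

Throughout the rest of the paper, $R_a=|t_a(\omega)|^2$ and $R_c=|t_c(-\omega)|^2$. Both are positive. They are the scattering rates into the two detected modes.

## 3.1 Sideband pair

For $\omega\neq0$, the only independent nonzero normally ordered second moments are $n_a=\langle\hat A^\dagger\hat A\rangle$, $n_c=\langle\hat C^\dagger\hat C\rangle$ and $m=\langle\hat A\hat C\rangle$. Using $\hat x(-\omega)=\hat x(\omega)^\dagger$ with Equations (3) and (7), we find

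$$
n_a=\frac{R_aS_-}{|Z|^2},\qquad n_c=\frac{R_cS_+}{|Z|^2},\qquad m=-\frac{t_a(\omega)\,t_c(-\omega)\,(S_+-iZ)}{|Z|^2}.
$$

The last relation in Equation (7) gives

$$
|S_+-iZ|^2=S_+^2+2S_+\operatorname{Im}Z+|Z|^2=S_+S_-+|Z|^2.
$$

Consequently,

$$
|m|^2-n_an_c=\frac{R_aR_c}{|Z|^2}. \tag{9}
$$

The mechanical temperature has cancelled from this expression.

For a state of this form, $2\zeta^-=1+n_a+n_c-\sqrt{(n_a-n_c)^2+4|m|^2}$ [4]. By Equation (9), $d=1-2\zeta^-$ is the positive root of

$$
d^2+2(n_a+n_c)d=\frac{4R_aR_c}{|Z|^2}.
$$

Solving for $Y=1/d$ gives the entanglement.

Equation (9) also gives

$$
\sqrt{\det2\mathbf V}-\sqrt{\det2\mathbf V_A}=\frac{2R_c(S_+-2R_a)}{|Z|^2},
$$

and the analogous relation holds for $C$. This determines the steering, and we arrive at the first result.

> **Result 1.** At every stable operating point and every $\omega\ne0$,
> $$
> E_N=\ln\frac{Y}{Y-1},\qquad Y=\frac{L+\sqrt{L^2+X}}{2}, \tag{10}
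> $$
> where
> $$
> L=\frac12\left(\frac{S_+}{R_a}+\frac{S_-}{R_c}\right),\qquad X=\frac{|Z|^2}{R_aR_c}.
> $$
> In particular, $E_N>0$ for every finite $\bar n_b$. With Gaussian measurements, $A$ steers $C$ exactly when $S_+<2R_a$, and $C$ steers $A$ exactly when $S_-<2R_c$.

The quantity $L$ collects loss and noise, while $X$ measures the distance from a self-oscillation threshold at frequency $\omega$. The entanglement decreases with each of them.

## 3.2 Carrier pair

At $\omega=0$, $Z$ is real and $S_+=S_-\equiv S$. Let $R=R_a+R_c$ and $N=N_\pm$. Equation (4) gives

$$
S-R=\ell_aR_a+\ell_cR_c+N .
$$

For $j,l\in\{a,c\}$, the moments are now

$$
\langle\hat j_\text{out}^\dagger\hat l_\text{out}\rangle=\frac{t_j^*t_lS}{Z^2},\qquad \langle\hat j_\text{out}\hat l_\text{out}\rangle=-\frac{t_jt_l(S-iZ)}{Z^2}.
$$

Local phase rotations make all of them real. The matrix $2\mathbf V$ then separates into two quadrature blocks $\mathbf I+\alpha_\pm\mathbf r\mathbf r^T$, where

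$$
\mathbf r=(\sqrt{R_a},\sqrt{R_c})^T,\qquad \alpha_\pm=\frac{2\big(S\pm\sqrt{S^2+Z^2}\big)}{Z^2}.
$$

Partial transposition changes the sign of $\sqrt{R_c}$ in one block. The number $\lambda=(2\zeta^-)^2$ is the smaller eigenvalue of the product of the resulting blocks. Since $\alpha_++\alpha_-=4S/Z^2$ and $\alpha_+\alpha_-=-4/Z^2$, the characteristic equation is

$$
\frac{Z^2}{4}(1-\lambda)^2+R(S-R)(1-\lambda)-4R_aR_c\lambda=0. \tag{11}
$$

The left side is positive at $\lambda=0$ and negative at $\lambda=1$, so the smaller root lies between them. Dropping the first term, we find

$$
\frac1\lambda-1\le\frac{4R_aR_c}{(R_a+R_c)(\ell_aR_a+\ell_cR_c+N)}<\frac4{(\sqrt{\ell_a}+\sqrt{\ell_c})^2}.
$$

The second step drops $N$ and uses the Cauchy–Schwarz inequality, which is an equality for $R_c/R_a=\sqrt{\ell_a/\ell_c}$.

To see that the bound is tight, set $\Delta_a=\Delta_c=0$. Equation (8) is then independent of $g_b$, so the system is always stable. The ratio $R_c/R_a=g_c^2\kappa_{c,\text{ex}}/(k_c^2\kappa_{a,\text{ex}})$ can be set to its optimum through $g_c$. As $g_b\to\infty$, $R_a$ and $R_c$ diverge while $Z$ and $N$ stay fixed, so both dropped terms become negligible.

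Finally, the determinants needed for steering are

$$
\det2\mathbf V=1+\frac{4R(S-R)}{Z^2},\qquad \det2\mathbf V_A=1+\frac{4R_a(S-R_a)}{Z^2}.
$$

Thus $A$ steers $C$ exactly when $S<R+R_a$. Adding the condition for the opposite direction gives $2S<3R$, whereas $S\ge R/\max(\eta_a,\eta_c)$.

> **Result 2.** At any mechanical temperature, the supremum of the carrier entanglement over all stable couplings and detunings is
> $$
> E_0=\frac12\ln\left[1+\frac{4}{(\sqrt{\ell_a}+\sqrt{\ell_c})^2}\right]. \tag{12}
> $$
> Two-way Gaussian steering of the carrier pair is impossible if $\eta_a,\eta_c\le2/3$.

## 3.3 Discussion

The factor $1/2$ in Equation (12) is the known cost of producing entanglement from a single squeezed mode with passive elements [12]. Here that mode comes from ponderomotive squeezing [13]. A sideband pair does not pay this cost.

Warm inputs need no new calculation. Suppose the four microwave and magnonic inputs share an occupation $\bar n\le\bar n_b$. The covariance matrix is linear in the input variances, so we can factor out $2\bar n+1$ and obtain

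$$
E_N(\bar n,\bar n_b)=\max\big[0,\;E_N(0,\bar n_b')-\ln(2\bar n+1)\big],\qquad 2\bar n_b'+1=\frac{2\bar n_b+1}{2\bar n+1}. \tag{13}
$$

The derivations do not depend on which mode is magnetic. Reading $\hat a$ as the magnon and $\hat c$ as the cavity gives the magnomechanical Hamiltonian of [7]. All the results therefore hold for its outputs as well, with damping described by Equation (2).

# Chapter 4. Optimal designs

In this chapter, $\Omega$ and the microwave and magnonic damping rates are fixed. We optimize a sideband pair over $\Delta_a$, $\Delta_c$, $g_b$ and $g_c$.

## 4.1 Fixed sideband frequency

### 4.1.1 Upper limit

A part of each sideband leaves through the wrong mode. The ratios of wrongly to correctly routed power are

$$
u=\frac{k_c}{k_a}g_c^2|\chi_c(\omega)|^2,\qquad v=\Big[\frac{k_c}{k_a}g_c^2|\chi_c(-\omega)|^2\Big]^{-1}.
$$

Using Equation (4), we can write

$$
L=\frac{1+u}{2\eta_a}\Big(1+\frac{N_+}{\Gamma_+}\Big)+\frac{1+v}{2\eta_c}\Big(1+\frac{N_-}{\Gamma_-}\Big). \tag{14}
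$$

Let $W=\sqrt{\omega^2+k_c^2}$ and $\Lambda=(W+|\omega|)/k_c$. Because $W^2+\Delta_c^2\ge2W|\Delta_c|$,

$$
uv=\frac{W^2+\Delta_c^2+2\omega\Delta_c}{W^2+\Delta_c^2-2\omega\Delta_c}\ge\frac{W-|\omega|}{W+|\omega|}=\frac1{\Lambda^2}. \tag{15}
$$

Applying the arithmetic–geometric mean inequality to $u/\eta_a$ and $v/\eta_c$ gives

$$
Y\ge L>L_\omega\equiv L_\infty+\frac{1}{\Lambda\sqrt{\eta_a\eta_c}},\qquad L_\infty\equiv\frac1{2\eta_a}+\frac1{2\eta_c}. \tag{16}
$$

### 4.1.2 Design

To approach $L_\omega$, we need optimal routing, a small $Z(\omega)$, and stability at the same time.

Let $\omega>\Omega$ and $\rho=\sqrt{\eta_a/\eta_c}$. We choose

$$
\Delta_c=-W,\qquad g_c^2=\rho\kappa_aW. \tag{17}
$$

Then $\chi_c(\pm\omega)^{-1}=k_c(1-i\Lambda^{\pm1})$. It follows that $u=\rho/\Lambda$ and $v=1/(\rho\Lambda)$, which makes both routing inequalities equalities. Moreover,

$$
\chi(\pm\omega)^{-1}=h_\pm+i(D\mp\omega),\qquad h_\pm=k_a(1+\rho\Lambda^{\mp1}),\qquad D=\Delta_a+\rho k_a .
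$$

The quantity $K(\omega)$ is real when $\operatorname{Re}\chi(\omega)=\operatorname{Re}\chi(-\omega)$. Clearing denominators turns this condition into

$$
D^2-2BD+\omega^2-h_+h_-=0,\qquad B=\omega\,\frac{h_-+h_+}{h_--h_+}=W+\frac{k_c}{\rho}.
$$

We take the smaller root, so that

$$
\Delta_a=B-\sqrt{B^2-\omega^2+h_+h_-}-\rho k_a. \tag{18}
$$

With this choice,

$$
K(\omega)=\operatorname{Im}\chi(\omega)+\operatorname{Im}\chi(-\omega)=\operatorname{Re}\chi(\omega)\,\frac{h_++h_-}{h_+h_-}\Big(\frac{\omega^2}{B}-D\Big).
$$

Since $B>\omega$, the quadratic is negative at $\omega^2/B$. This point therefore lies above the smaller root, and $K(\omega)>0$. We can now set

$$
g_b^2=\frac{\omega^2-\Omega^2}{2\Omega K(\omega)}, \tag{19}
$$

which gives $Z(\omega)=0$ when $\gamma=0$.

### 4.1.3 Stability

The parameters in Equations (17)–(19) do not depend on $\gamma$. As $\omega\downarrow\Omega$, they have finite limits and $g_b\to0$.

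Hence, for $\omega$ close enough to $\Omega$ and $\gamma=0$, four roots of $p$ lie near the stable roots of $Q\tilde Q$. The other two are simple and equal to $\mp i\omega$.

Now we turn on $\gamma$ and follow the root $s=-i\nu$ that starts at $\nu=\omega$. Implicit differentiation of $Z(\nu)=0$ gives

$$
\frac{ds}{d\gamma}\bigg|_{\gamma=0}=\frac{\omega}{2\Omega Z'(\omega)},\qquad Z'(\omega)=-\frac\omega\Omega+g_b^2K'(\omega),
$$

where the primes denote frequency derivatives at fixed parameters. The derivative $ds/d\gamma$ tends to $-1/2$ as $\omega\downarrow\Omega$. A small positive $\gamma$ therefore moves this root and its conjugate into the left half-plane, while the other four remain there.

At these parameters, $|Z(\omega)|=O(\gamma)$ and $N_\pm=O(\mu)$, while $R_a$ and $R_c$ do not depend on $\gamma$. Since $\gamma\le\mu\Omega$, Equation (10) gives $Y=L_\omega+O(\mu)$.

> **Result 3.** Every stable operating point satisfies, for $\omega\ne0$,
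> $$
> E_N<E_\omega\equiv\ln\left[1+\left(\frac{\ell_a+\ell_c}{2}+\frac{\sqrt{4\omega^2+\kappa_c^2}-2|\omega|}{\kappa_c\sqrt{\eta_a\eta_c}}\right)^{-1}\right]. \tag{20}
> $$
> For every choice of $\Omega$, $\kappa_j$ and $\eta_j$, there is a $\delta>0$ with the following property. For each $\omega\in(\Omega,\Omega+\delta)$, the design (17)–(19) is stable for all sufficiently small $\gamma>0$ and gives $E_N=E_\omega-O(\mu)$.

No resolved-sideband condition is needed.

## 4.2 All sideband frequencies

As $|\omega|$ grows, $E_\omega$ rises to

$$
E_\infty=\ln\Big(1+\frac2{\ell_a+\ell_c}\Big).
$$

This always exceeds $E_0$, since $(\sqrt{\ell_a}+\sqrt{\ell_c})^2\ge\ell_a+\ell_c$ and $1+2z<(1+z)^2$ for $z>0$. For equal efficiencies, $E_\infty=2E_0=\ln(\kappa/\kappa_\text{in})$, the value that appears in [5].

One might expect to reach $E_\infty$ by using distant sidebands and a stronger pump. We now show that mechanical noise prevents this, and we find the size of the gap.

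Consider any sequence of stable operating points and frequencies with $\mu\to0$ and $Y\to L_\infty$. We write $f\sim g$ when $f/g\to1$ along the sequence.

By Equations (10) and (14), the quantities $u$, $v$, $N_\pm/\Gamma_\pm$ and $X$ all tend to zero. Equation (15) then forces $|\omega|\to\infty$. Also, by Equation (7),

$$
|S_+-S_-|\le2|Z|\le2\sqrt{X\Gamma_+\Gamma_-}\,.
$$

It follows that $\Gamma_+\sim\Gamma_-$ and $Z=o(\Gamma_+)$.

For general parameters, write

$$
\chi(\pm\omega)^{-1}=h_\pm(1-i\tau_\pm),\qquad h_+=k_a(1+u),\qquad h_-=k_a(1+1/v),
$$

so that $\Gamma_\pm=2g_b^2/[h_\pm(1+\tau_\pm^2)]$. We bound each small term of Equation (14) in terms of $\tau=|\tau_+|$.

**Routing of the magnonic sideband.** The relation $\Gamma_+\sim\Gamma_-$ reads

$$
1+\tau_-^2\sim v(1+\tau^2).
$$

Thus $\tau\to\infty$, $\tau_-=o(\tau)$, and $v\ge(1-o(1))/\tau^2$.

**Routing of the microwave sideband.** Let $z=g_c^2\chi_c(\omega)\chi_c(-\omega)$. Direct subtraction gives

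$$
P\equiv\chi(\omega)^{-1}-\chi(-\omega)^{-1}=-2i\omega(1-z).
$$

Since $|\operatorname{Im}z|=|\operatorname{Im}[z(1-z^*)]|\le|z||1-z|$, we have

$$
\frac{(\operatorname{Re}P)^2}{|P|^2}\le|z|^2=\frac{\kappa_a^2}{\kappa_c^2}\,\frac uv .
$$

Now $h_+/h_-\to0$ and $|\chi(\pm\omega)|^{-2}=2g_b^2h_\pm/\Gamma_\pm$. The term $\chi(-\omega)^{-1}$ therefore dominates both $\operatorname{Re}P$ and $|P|$. The left side is thus $\sim1/(1+\tau_-^2)\sim1/(v\tau^2)$, and

$$
u\ge(1-o(1))\,\frac{\kappa_c^2}{\kappa_a^2\tau^2}.
$$

**Mechanical noise.** Equation (6) gives

$$
\operatorname{Re}Z=\operatorname{Re}M+\tfrac12(\Gamma_+\tau_++\Gamma_-\tau_-).
$$

As $Z=o(\Gamma_+)$, we obtain $\omega^2/2\Omega\sim|\operatorname{Re}M|\sim\Gamma_+\tau/2$. Equation (5), together with $\gamma\le\mu\Omega$, gives $N_\pm\sim\mu\omega^2/4\Omega$. Hence $N_\pm/\Gamma_\pm\sim\mu\tau/4$, whatever the pump strength.

Inserting these three estimates in Equation (14), we find

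$$
Y-L_\infty\ge(1-o(1))\left(\frac{J}{\tau^2}+\frac{L_\infty\mu\tau}{4}\right),\qquad J=\frac{\kappa_c^2}{2\eta_a\kappa_a^2}+\frac1{2\eta_c}. \tag{21}
$$

The bracket is smallest at $\tau=2(J/L_\infty\mu)^{1/3}$, where it equals $\tfrac34(JL_\infty^2\mu^2)^{1/3}$. Appendix A.1 constructs stable operating points that reach this value to leading order. In particular, near-optimal sequences do satisfy $Y\to L_\infty$, so the estimate applies to them.

Finally, we convert to $E_N$ using $dE_N/dY=-1/[Y(Y-1)]$.

> **Result 4.** As $\mu\to0$, the supremum of $E_N$ over all stable choices of $\Delta_a,\Delta_c,g_b,g_c$ and all $\omega\neq0$ is
> $$
> \sup E_N=E_\infty-\frac{3\,(JL_\infty^2)^{1/3}}{4L_\infty(L_\infty-1)}\;\mu^{2/3}\,\big(1+o(1)\big). \tag{22}
> $$

## 4.3 Discussion

The exponent $2/3$ has a simple origin. Good routing makes one sideband much weaker than the other, unless the stronger one is detuned. That detuning produces a large electromechanical spring, which the mechanical response must cancel. This fixes the useful pump strength, and with it the relative size of the thermal noise.

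The system therefore differs from the two-pump system of [5], where increasing the cooperativity removes the thermal penalty. Here no pump strength removes it.

The points used to prove the tightness of Equation (22) have very large detunings, where the single-mode and white-noise assumptions would eventually fail. They establish the optimum of the model and are not an experimental proposal. The design of Section 4.1 works near the mechanical frequency and is the practical one.

# Chapter 5. Application to the nano-string device

In this chapter, frequencies are in units of $2\pi\times1$ MHz. The parameters of [1] are

$$
\Omega=4,\qquad\gamma=10^{-4},\qquad\kappa_a=\kappa_c=2,\qquad\eta_a=\eta_c=0.6 .
$$

At 7 mK, $\bar n_b\simeq36$ and the 10 GHz inputs are effectively in vacuum. The two loss limits are $E_0=\frac12\ln2.5\simeq0.458$ and $E_\infty\simeq0.916$.

## 5.1 The original operating points

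The sweeps in [1] use $\Delta_c=-4$ and the fixed values

$$
(\Delta_a,g_c,g_b)=(-4,\,6.43,\,2.78)\quad\text{and}\quad(4,\,4.89,\,3.20).
$$

The detection frequency is not stated there. I identify it as the carrier for two reasons. First, the covariance formula of [1] treats the Fourier components of the quadratures as Hermitian, which holds at $\omega=0$. Second, the condition $p(0)=0$ gives zero-frequency instability thresholds $g_b=2.790$ and $3.198$, essentially the quoted values.

For these two choices of $g_c$, Equation (11) limits the carrier entanglement to approximately $0.40$ and $0.45$, whatever the value of $g_b$. The second is already close to $E_0$, so further tuning at the carrier can gain very little.

## 5.2 A sideband design

Guided by Equations (17)–(19), we take the round values

$$
\Delta_a=0,\qquad\Delta_c=-4.5,\qquad g_c=3,\qquad g_b=1.5,\qquad\omega=4.5 .
$$

Appendix A.2 proves that this point is stable. Here $\chi(\omega)^{-1}=(91-288i)/82$ and $\chi(-\omega)^{-1}=10+4.5i$, which give

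$$
R_a=0.1990,\quad R_c=0.2021,\quad S_+=0.3723,\quad S_-=0.3783,\quad Z=-0.0330+0.0030i .
$$

Then $L=1.871$ and $X=0.027$, and Equation (10) yields $E_N=0.762$. This is 98% of the limit $E_\omega=0.778$ at that frequency. Both steering conditions of Result 1 hold, whereas Result 2 excludes two-way steering at the carrier.

| Operating point | $g_b$ | $E_N$ | Two-way Gaussian steering |
|---|---|---|---|
| Carrier, first point of [1] | 2.78 | $<0.41$ | No |
| Carrier, second point of [1] | 3.20 | $<0.45$ | No |
| Carrier, any setting | any | $<0.459$ | No |
| Sideband design | 1.5 | $0.76$ | Yes |
| Sideband design, weaker pump | 1.4 | $0.74$ | Yes |

Table 5.1: **Output entanglement of the nano-string device** – All rows use the same mechanical frequency and damping rates, at 7 mK.

## 5.3 Discussion

The sideband design exceeds the best possible carrier entanglement by 66%. The intracavity pump photon number is proportional to $g_b^2$, so it needs less than a third of the photons used at either original point.

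At 100 mK, where $\bar n\simeq0.0083$ and $\bar n_b\simeq520$, Equation (13) gives $E_N\simeq0.61$ for $g_b=1.5$. This is still above the zero-temperature carrier limit.

# Chapter 6. Conclusion and future scope

In Chapters 2 and 3, we reduced the electro-magno-mechanical model to closed formulas. They show that mechanical noise alone never removes the output entanglement, and they give the exact limit at the pump frequency. In Chapter 4, we found the limit imposed by the magnon linewidth, a stable design that approaches it, and the $\mu^{2/3}$ law for the sideband optimum. In Chapter 5, these results raised the entanglement of the original device from below $0.459$ to $0.76$ and made two-way steering possible.

The results concern one narrow-band mode from each output of the linearized model. They do not bound the intracavity entanglement or the total entanglement rate over a frequency band [6], and optimizing the latter is a natural next step. Another direction is a second pump tone, which would relax the constraint responsible for Equation (22).

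# Appendix A. Mathematical tools

## A.1 Operating points that attain Equation (22)

Fix $\gamma>0$ and $\bar n_b$. For $0<q<1/2$, define

$$
\bar q=1-q,\qquad k_1=\bar qk_a+qk_c,\qquad k_2=qk_a+\bar qk_c,\qquad y_0=\sqrt{\frac{k_1k_2}{q\bar q}}.
$$

For $0<y<y_0$ and a large frequency $w$, we choose

$$
\omega=-w,\qquad\Delta_c=w(\bar q-q),\qquad\Delta_a=-\Delta_c-y,\qquad g_c=2w\sqrt{q\bar q},\qquad g_b^2=\frac{yw^2}{2\Omega}.
$$

The terms of order $w^2$ cancel in $Q(\pm w+z)$. Uniformly for bounded complex $z$,

$$
\begin{aligned}
Q(w+z)&=-2iw(k_2-iz-iyq)+O(1),&\chi_c(w+z)^{-1}&=-2iwq+O(1),\\
Q(-w+z)&=2iw(k_1-iz-iy\bar q)+O(1),&\chi_c(-w+z)^{-1}&=2iw\bar q+O(1).
\end{aligned}
$$

Inserting these and $\chi=\chi_c^{-1}/Q$ in Equation (8) gives, locally uniformly,

$$
\frac{p\big(-i(w+z)\big)}{4w^4}\longrightarrow(k_1-iz)(k_2-iz)-y^2q\bar q. \tag{23}
$$

**Stability.** As a polynomial in $-iz$, the right side has two negative roots, because $y<y_0$. Their sum is $-(k_a+k_c)$. By Hurwitz's theorem on the zeros of convergent analytic functions, $p$ has two corresponding stable roots near $-iw$ for large $w$. Together with their conjugates, they form four roots whose sum tends to $-(\kappa_a+\kappa_c)$.

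The sum of all six roots is $-(\kappa_a+\kappa_c+\gamma)$. The remaining two therefore solve a real quadratic and have a sum tending to $-\gamma<0$. Their product is positive, because $\Delta_a<0<\Delta_c$ makes $p(0)>0$ in Equation (8). They are therefore stable as well.

**Entanglement.** We take $w\to\infty$ and then $y\uparrow y_0$. Equation (23) at $z=0$, together with $|Z(-w)|=|Z(w)|$, shows that $Z(\omega)/w^2\to0$. The expansions above give

$$
u\to\frac{k_cq}{k_a\bar q},\qquad v\to\frac{k_aq}{k_c\bar q},\qquad\frac{\Omega\Gamma_\pm}{w^2}\to\frac{\sqrt{q\bar qk_1k_2}}{qk_1+\bar qk_2},\qquad\frac{\Omega N_\pm}{w^2}\to\frac\mu4 .
$$

Thus $R_a$ and $R_c$ are of order $w^2$, so $X\to0$ and $Y-L\to0$.

Now define $\tau^2=k_c\bar q/(k_aq)$. The limiting values are

$$
u=\frac{\kappa_c^2}{\kappa_a^2\tau^2},\qquad v=\frac1{\tau^2},\qquad\frac{N_\pm}{\Gamma_\pm}=\frac{\mu\tau}4\big(1+O(q)\big).
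$$

For small $\mu$, we can choose $q$ so that $\tau=2(J/L_\infty\mu)^{1/3}$. Equation (14) then gives

$$
Y-L_\infty=\tfrac34(JL_\infty^2\mu^2)^{1/3}\big(1+o(1)\big),
$$

which matches the minimum of Equation (21).

## A.2 Stability of the design in Section 5.2

Write $p(s)=p_e(z)+s\,p_o(z)$ with $z=-s^2$. By the Hermite–Biehler theorem [14], a real polynomial of degree six is stable if the following two conditions hold:

- $p_e(0)$ and $p_o(0)$ are positive.
- The three zeros of $p_e$ and the two zeros of $p_o$ are positive, simple and alternating, starting with a zero of $p_e$.

For $\Delta_a=0$, $\Delta_c=-4.5$ and $g_c=3$, we have $Q\tilde Q=F_e+sF_o$, where

$$
F_e=z^2-44.25z+120.25,\qquad F_o=80.5-4z .
$$

Equation (8) gives

$$
p_e=(16+\tfrac{\gamma^2}4-z)F_e-\gamma zF_o-648g_b^2,\qquad p_o=(16+\tfrac{\gamma^2}4-z)F_o+\gamma F_e .
$$

| $z$ | 0 | 10 | 18 | 20.1 | 21 |
|---|---|---|---|---|---|
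| $p_e+648g_b^2$ | 1924.0 | −1333.5 | 704.5 | 1497.2 | 1840.0 |
| $p_o$ | 1288.0 | 243.0 | −17.0 | −0.4 | 17.5 |

Table A.1: **Even and odd parts of the characteristic polynomial** – The values are for $\gamma=10^{-4}$, rounded to one decimal place.

For $1.1\le g_b\le1.5$, we have $784<648g_b^2\le1458$. Since $p_e\to-\infty$ as $z\to\infty$, the table places the zeros of $p_e$ in $(0,10)$, $(18,20.1)$ and $(21,\infty)$. It places the zeros of $p_o$ in $(10,18)$ and $(20.1,21)$. The zeros alternate, so the design is stable throughout this range of $g_b$.
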